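\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mat}{Mat}

\title{Quaternionic arrangements and supports of volume polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

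\begin{document}

\begin{abstract}
The intersection numbers of semiample divisors on a projective variety form a polynomial whose support is an algebraic polymatroid. Limits of such polynomials are called volume polynomials, and Huh has asked which polymatroids occur as their supports.

We show that in every positive characteristic the answer is strictly larger than the class of algebraic polymatroids. Every polymatroid representable over the real quaternions occurs. In particular, one explicit cubic is a volume polynomial over all fields of positive characteristic, although its support is a matroid that is not algebraic over any field. The corresponding question in characteristic $0$ is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{intro:known}
Let $k$ be a field. A \textbf{realizable volume polynomial} over $k$ is a polynomial of the form
\[
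  \lambda \int_Y (x_1D_1+\cdots+x_ND_N)^d,
\]
where $Y$ is a $d$-dimensional projective variety over $k$, the $D_i$ are semiample Cartier divisors on $Y$, and $\lambda\in\Q_{\geq0}$. A \textbf{volume polynomial} over $k$ is a coefficientwise limit of realizable ones \cite{GHM,Huh}. The \textbf{support} of a polynomial is the set of exponent vectors of its nonzero terms. The following facts are known.
\begin{itemize}
\item The support of a nonzero volume polynomial is the set of bases of a polymatroid \cite{BH,CCL}.
\item A polymatroid is the support of a realizable volume polynomial over $k$ if and only if it is algebraic over $k$; see \cite{CCL,GHM} and \cite[Section 5]{Huh}.
\item The set of realizable volume polynomials over $k$, and hence its closure, depends only on the characteristic of $k$ \cite[Proposition 2.10]{GHM}.
\end{itemize}
Huh asks which polymatroids are supports of volume polynomials over $k$ \cite[Question 5.1]{Huh}. Coefficients can vanish in a limit, so the first thing to decide is whether these supports are still algebraic. We decide this for every field of positive characteristic.

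\begin{thm}\label{main}
There are a simple matroid $M$ of rank $3$ on $75$ elements and a cubic polynomial $F$, whose support is the set of bases of $M$, such that
\begin{enumerate}[\upshape(i)]
\item $F$ is a volume polynomial over every field of positive characteristic,
\item over every algebraically closed field of positive characteristic, $F=\frac1{6}\int_A(\sum_i x_i\eta_i)^3$ for some nef classes $\eta_i\in\NS(A)_\R$ on an abelian threefold $A$, and
\item $M$ is not algebraic over any field.
\end{enumerate}
\end{thm}

Thus no realizable volume polynomial, in any characteristic, has the same support as $F$. The degree is the least possible, because polymatroids of rank at most $2$ are representable over every infinite field.

\subsection{}
Theorem~\ref{main} combines a construction with an obstruction. The construction applies to any arrangement of subspaces over the division ring $\HH$ of real quaternions.

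\begin{thm}\label{quaternionic}
Let $P$ be a polymatroid of rank $d\geq1$ that is representable over $\HH$. There is a polynomial $F$, whose support is the set of bases of $P$, such that
\begin{enumerate}[\upshape(i)]
\item $F$ is a volume polynomial over every field of positive characteristic, and
\item if $C$ is a supersingular elliptic curve over an algebraically closed field, then $F=\frac1{d!}\int_{C^d}(\sum_i x_i\eta_i)^d$ for some nef classes $\eta_i\in\NS(C^d)_\R$.
\end{enumerate}
\end{thm}

For polymatroids representable over $\R$, part (i) is classical and holds in all characteristics, since mixed volumes of convex bodies are limits of intersection numbers on toric varieties (see \cite{Huh}). Evans and Hrushovski \cite{EH} used supersingular curves to construct algebraic matroids, and their construction is developed further in \cite{BCD}. It yields the matroids representable over $\End(C)\otimes\Q$, a quaternion algebra that depends on the characteristic. The point of Theorem~\ref{quaternionic} is that intersection numbers are continuous in the real topology, in which every one of these algebras is dense in $\HH$. The polynomials that arise are quaternionic determinants of the kind studied, for other purposes, in \cite{PvZ,AB}.

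\subsection{}
The obstruction concerns the rank $3$ \textbf{Dowling geometry} $Q(G)$ of a finite group $G$ \cite{Dow}. This is a simple matroid on $3|G|+3$ elements, and it is representable over $\HH$ whenever $G$ is a subgroup of $\HH^\times$.

\begin{thm}\label{dowling}
Suppose that $Q(G)$ is algebraic over a field of characteristic $p$. If $p>0$, then the commutator subgroup of $G$ is a $p$-group. If $p=0$, then $G$ is abelian.
\end{thm}

Restrictions of this kind are not new. They can be obtained from the group configuration methods of \cite{EH}, and Ben-Efraim \cite{BE} has shown that a multilinear matroid need not be algebraic. We give a direct proof by Lindstr\"om's method \cite{Lin}, in the form given to it by Bollen, Draisma, and Pendavingh \cite{BDP}.

\begin{ex}\label{q8}
Let $G=\{\pm1,\pm\mathrm i,\pm\mathrm j,\pm\mathrm k\}$. Our construction attaches to $Q(G)$ a cubic $F_G$ in $27$ variables, whose nonzero coefficients are $1$, $2$, and $4$ (Remark~\ref{coefficients}). It is a volume polynomial in every positive characteristic. The commutator subgroup of $G$ has order $2$, so $F_G$ is not realizable outside characteristic $2$.

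In characteristic $2$, the algebra $\End(C)\otimes\Q$ is the algebra of Hamilton quaternions with rational coordinates. It contains $G$, so $F_G$ is realizable by Lemma~\ref{rational}. \hfill$\diamondsuit$
\end{ex}

Adding the matroids representable over division rings still does not account for all supports.

\begin{cor}\label{neither}
Over every field of positive characteristic, there is a volume polynomial whose support is a matroid that is neither algebraic over any field nor representable over any division ring.
\end{cor}

\subsection{Organization}
We recall polymatroids and Dowling geometries in Section~\ref{sec:poly}. In Section~\ref{sec:volume}, we compute intersection numbers on powers of a supersingular curve and prove Theorem~\ref{quaternionic}. In Section~\ref{sec:alg}, we describe the valuations of a Dowling geometry and prove Theorem~\ref{dowling}. That proof is independent of Section~\ref{sec:volume}. Theorem~\ref{main} and Corollary~\ref{neither} are deduced in Section~\ref{conclusion}.

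We do not classify the supports of volume polynomials, and we do not know whether they are algebraic in characteristic $0$. These questions are taken up in Section~\ref{sec:problems}.

\subsection{Notation}
Vectors are written in boldface, and $\be_1,\be_2,\ldots$ are the standard basis vectors. If $\mathbb D$ is a division ring, then $\mathbb D^d$ is the left vector space of row vectors and $\Mat_d(\mathbb D)$ is the ring of $d\times d$ matrices. The Euclidean norm of $q\in\HH$ is $|q|$. Varieties are reduced and irreducible.

\section{Polymatroids and Dowling geometries}\label{sec:poly}
We fix terminology, then describe the matroids used in our examples.

\subsection{}
A \textbf{polymatroid} $P$ on $E=\{1,\ldots,N\}$ is given by an increasing submodular function $\rk\colon2^E\to\Z_{\geq0}$ with $\rk(\emptyset)=0$. Its \textbf{rank} is $\rk(E)$. Its \textbf{bases} are the vectors $\ba\in\Z_{\geq0}^E$ such that
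\[
  \sum_{i\in E}a_i=\rk(E)\qquad\text{and}\qquad\sum_{i\in I}a_i\leq\rk(I)\quad\text{for all } I\subset E.
\]
If every element has rank at most $1$, then $P$ is a \textbf{matroid}, and we regard its bases as subsets of $E$.

A polymatroid of rank $d$ is \textbf{representable} over a division ring $\mathbb D$ if there are subspaces $U_1,\ldots,U_N\subset\mathbb D^d$ with $\rk(I)=\dim\sum_{i\in I}U_i$ for all $I$. It is \textbf{algebraic} over $k$ if there are intermediate fields $K_1,\ldots,K_N$ of an extension of $k$ such that $\rk(I)$ is the transcendence degree over $k$ of the compositum of the $K_i$ with $i\in I$. Both properties pass to restrictions.

\begin{lem}\label{rado}
Let $U_1,\ldots,U_N\subset\mathbb D^d$ represent a polymatroid $P$ of rank $d$, and let $S_i$ be a finite spanning set of $U_i$. A vector $\ba\in\Z_{\geq0}^E$ is a basis of $P$ if and only if some basis of $\mathbb D^d$ is obtained by choosing $a_i$ vectors from $S_i$ for each $i$.
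\end{lem}
\begin{proof}
Consider the family of sets in which $S_i$ is repeated $a_i$ times. By Rado's theorem \cite{Rad}, it has a linearly independent transversal if and only if $\sum_{i\in I}a_i\leq\dim\sum_{i\in I}U_i$ for all $I$. Such a transversal is a basis if and only if $\sum_i a_i=d$.
\end{proof}

\subsection{}
Let $G$ be a finite group. In the following definition, and whenever we discuss $Q(G)$, subscripts are read modulo $3$.

\begin{dfn}
The ground set of the \textbf{Dowling geometry} $Q(G)$ consists of three \textbf{joints} $b_1,b_2,b_3$ and three elements $g_1,g_2,g_3$ for each $g\in G$. Its \textbf{sides} are the sets
\[
  L_i=\{b_i,b_{i+1}\}\cup\{g_i:g\in G\}.
\]
A three-element set is a basis unless it is contained in a side or has the form $\{f_1,g_2,h_3\}$ with $fgh=1$.
\end{dfn}

The definition is invariant under cyclic shifts of the subscripts. Every three-element set either has two elements on a common side or has the form $\{f_1,g_2,h_3\}$. The next lemma is the standard representation of a Dowling geometry \cite{Dow}.

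\begin{lem}\label{representation}
If $G$ is a finite subgroup of $\HH^\times$, then $b_i\mapsto\be_i$ and $g_i\mapsto\be_i-g\be_{i+1}$ is a representation of $Q(G)$ over $\HH$.
\end{lem}
\begin{proof}
The vectors assigned to $L_i$ are pairwise independent and lie in the span of $\be_i$ and $\be_{i+1}$, and no other assigned vector lies in this span. This settles the triples with two elements on a common side. For the remaining triples,
\begin{equation}\label{triple}
  (\be_1-f\be_2)+f(\be_2-g\be_3)+fg(\be_3-h\be_1)=(1-fgh)\be_1.
\end{equation}
Since $\be_1$, $\be_1-f\be_2$, and $\be_2-g\be_3$ are independent, the vectors assigned to $f_1,g_2,h_3$ are dependent if and only if $fgh=1$.
\end{proof}

To pass from representations back to homomorphisms, we use the following observation.

\begin{lem}\label{homomorphism}
Let $\varphi_1,\varphi_2,\varphi_3$ be maps from $G$ to a group $\Gamma$ such that $\varphi_1(f)\varphi_2(g)\varphi_3(h)=1$ whenever $fgh=1$. Suppose that $\varphi_i(1)=1$ for all $i$, or that $\Gamma$ is abelian. Then there is a homomorphism $\varphi\colon G\to\Gamma$ with $\varphi_i(g)=\varphi_i(1)\varphi(g)$ for all $i$ and $g$.
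\end{lem}
\begin{proof}
If $\Gamma$ is abelian, then dividing $\varphi_i$ by $\varphi_i(1)$ reduces us to the first case. In that case, set $\varphi(g)=\varphi_3(g^{-1})^{-1}$, so that $\varphi_1(f)\varphi_2(g)=\varphi(fg)$ for all $f$ and $g$. Taking $g=1$ and then $f=1$ shows that $\varphi_1=\varphi_2=\varphi$. Hence $\varphi$ is a homomorphism, and $\varphi_3(g)=\varphi(g^{-1})^{-1}=\varphi(g)$.
\end{proof}

\section{Volume polynomials of quaternionic arrangements}\label{sec:volume}
In Section~\ref{study}, we attach a polynomial to an arrangement of quaternionic subspaces. In Section~\ref{supersingular}, we show that it is a realizable volume polynomial for a dense set of arrangements, and we deduce Theorem~\ref{quaternionic}. Throughout, $d\geq1$ is fixed.

\subsection{}\label{study}
Write a matrix $V\in\Mat_d(\HH)$ as $X+Y\mathrm j$, with $X,Y\in\Mat_d(\C)$. Its \textbf{Study determinant} is
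\[
  \Delta(V)=\det\begin{pmatrix}X&Y\\-\overline Y&\overline X\end{pmatrix}.
\]
The function $\Delta$ is continuous and multiplicative, and its value on a diagonal matrix with entries $q_1,\ldots,q_d$ is $|q_1|^2\cdots|q_d|^2$.

\begin{lem}\label{uniqueness}
Let $\mathbb D\subset\HH$ be a division subring. Suppose that $m\colon\Mat_d(\mathbb D)\to\C$ is multiplicative and agrees with $\Delta$ on diagonal matrices. Then $m=\Delta$ on $\Mat_d(\mathbb D)$.

Moreover, for $V\in\Mat_d(\HH)$, the number $\Delta(V)$ is real and nonnegative, does not depend on the order of the rows, and is nonzero if and only if the rows are linearly independent.
\end{lem}
\begin{proof}
Call a matrix \textbf{elementary} if it differs from the identity in one off-diagonal entry. An elementary matrix $T$ is conjugate to $T^2$ by a diagonal matrix with entries in $\{1,2\}$. It is also invertible, so $m(T)=m(T)^2\neq0$. Thus $m(T)=1$, and likewise $\Delta(T)=1$. By Gaussian elimination, every matrix over $\mathbb D$ can be made diagonal by multiplying it on both sides by elementary matrices. This proves that $m=\Delta$.

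The same reduction over $\HH$ shows that $\Delta(V)\geq0$, with equality if and only if $V$ is not invertible. Permutation matrices have finite order, so $\Delta$ takes the value $1$ on them.
\end{proof}

\begin{dfn}
Let $S=S_1\sqcup\cdots\sqcup S_N$ be a finite indexed family of vectors in $\HH^d$. For a subfamily $T$ with $d$ members, write $\Delta(T)$ for the Study determinant of the matrix whose rows are the members of $T$. Set
\[
  F_S=\sum_{T\subset S,\ |T|=d}\Delta(T)\prod_{i=1}^N x_i^{|T\cap S_i|}.
\]
\end{dfn}

\begin{lem}\label{support}
If the spans of $S_1,\ldots,S_N$ represent a polymatroid $P$ of rank $d$, then the support of $F_S$ is the set of bases of $P$.
\end{lem}
\begin{proof}
By Lemma~\ref{uniqueness}, the terms of $F_S$ do not cancel, and $T$ contributes a nonzero term if and only if it is a basis of $\HH^d$. Now apply Lemma~\ref{rado}.
\end{proof}

\begin{rmk}[Coefficients for Dowling geometries]\label{coefficients}
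For a finite subgroup $G\subset\HH^\times$, let $F_G$ be the polynomial $F_S$ of the vectors in Lemma~\ref{representation}, with one variable for each vector. All elements of $G$ have norm $1$. Row reduction and \eqref{triple} show that the coefficient of a basis $B$ of $Q(G)$ in $F_G$ is
\[
  \begin{cases}
    |1-fgh|^2,&\text{if } B=\{f_1,g_2,h_3\},\\
    |g-g'|^2,&\text{if $B$ contains $g_i$ and $g'_i$ for some $i$ and some $g\neq g'$,}\\
    1,&\text{otherwise.}
  \end{cases}
\]
\end{rmk}

\subsection{}\label{supersingular}
For the rest of this section, fix the following:
\begin{itemize}
\item $k$ is an algebraically closed field of characteristic $p>0$,
\item $C$ is a supersingular elliptic curve over $k$, with origin $o$, and $A=C^d$, and
\item $\Lambda=\End(C)$ and $\mathbb D=\Lambda\otimes\Q$.
\end{itemize}
Supersingular curves exist in every positive characteristic. The ring $\mathbb D$ is a definite quaternion algebra over $\Q$, and the degree of an endomorphism is its reduced norm \cite[Sections III.9, V.3, and V.4]{Sil}. We choose an isomorphism $\mathbb D\otimes\R\cong\HH$. It identifies $\mathbb D$ with a dense division subring of $\HH$, in such a way that $\deg q=|q|^2$ for $q\in\Lambda$.

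A vector $\bv\in\Lambda^d$ defines a homomorphism $A\to C$, sending $(z_1,\ldots,z_d)$ to $\sum_j v_j(z_j)$. Let $D_\bv$ be the divisor class of the pullback of $\mathcal O_C(o)$ along this homomorphism. It is semiample because $\mathcal O_C(o)$ is ample.

\begin{lem}\label{intersection}
If $V\in\Mat_d(\Lambda)$ has rows $\bv_1,\ldots,\bv_d$, then $\int_A D_{\bv_1}\cdots D_{\bv_d}=\Delta(V)$.
\end{lem}
\begin{proof}
Regard $V$ as an endomorphism of $A$, and set $\deg V=0$ if it is not surjective. Then $D_{\bv_i}=V^*D_{\be_i}$. The divisors $D_{\be_1},\ldots,D_{\be_d}$ have intersection number $1$, so $\int_A D_{\bv_1}\cdots D_{\bv_d}=\deg V$ by the projection formula.

The degree is multiplicative and satisfies $\deg(nV)=n^{2d}\deg V$ for positive integers $n$. It therefore extends to a multiplicative function on $\Mat_d(\mathbb D)$. This function agrees with $\Delta$ on diagonal matrices, so it equals $\Delta$ by Lemma~\ref{uniqueness}.
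\end{proof}

\begin{lem}\label{rational}
If every member of $S$ lies in $\mathbb D^d$, then $F_S$ is a realizable volume polynomial over $k$.
\end{lem}
\begin{proof}
Multiplying all members of $S$ by a positive integer $n$ multiplies $F_S$ by $n^{2d}$, so we may assume that they lie in $\Lambda^d$. The classes $D_i=\sum_{\bv\in S_i}D_\bv$ are semiample. Expand $(\sum_i x_iD_i)^d$ and apply Lemma~\ref{intersection}. A term in which some member of $S$ is repeated contributes zero, and each subfamily with $d$ members appears $d!$ times. Hence
\[
  \int_A(x_1D_1+\cdots+x_ND_N)^d=d!\,F_S.\qedhere
\]
\end{proof}

\begin{lem}\label{nef}
There is a map $\eta\colon\HH^d\to\NS(A)_\R$ whose values are nef, such that
\[
  \int_A\eta(\bv_1)\cdots\eta(\bv_d)=\Delta(V)
\]
for every $V\in\Mat_d(\HH)$ with rows $\bv_1,\ldots,\bv_d$.
\end{lem}
\begin{proof}
The line bundle $\mathcal O_C(o)$ is symmetric. By the theorem of the cube \cite[Section 6]{Mum}, the map $\bv\mapsto D_\bv$ is therefore a quadratic form on the lattice $\Lambda^d$, with values in $\NS(A)_\R$. Let $\eta$ be its extension to a quadratic form on $\Lambda^d\otimes\R=\HH^d$.

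On $\mathbb D^d$, the values of $\eta$ are positive multiples of semiample classes, so they are nef. Both sides of the desired identity are multiplied by $n^2$ when one row is multiplied by an integer $n$, so the identity holds on $\Mat_d(\mathbb D)$ by Lemma~\ref{intersection}. Since $\mathbb D$ is dense in $\HH$ and the nef cone is closed, both assertions follow by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quaternionic}]
Choose subspaces of $\HH^d$ that represent $P$, choose a finite spanning set $S_i$ for each, and let $F=F_S$. Its support is the set of bases of $P$ by Lemma~\ref{support}.

For (i), we may assume that the field is algebraically closed, by the third fact in Section~\ref{intro:known}. Approximate each member of $S$ by a sequence of vectors in $\mathbb D^d$. The polynomials of the approximating families are realizable by Lemma~\ref{rational}, and they converge to $F_S$ because $\Delta$ is continuous.

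For (ii), set $\eta_i=\sum_{\bv\in S_i}\eta(\bv)$, with $\eta$ as in Lemma~\ref{nef}, and expand as in the proof of Lemma~\ref{rational}.
\end{proof}

\section{Algebraic Dowling geometries}\label{sec:alg}
We recall the Lindstr\"om valuation in Section~\ref{lindstrom} and put the valuations of $Q(G)$ in a normal form in Section~\ref{normalform}. In Section~\ref{obstruction}, we prove Theorem~\ref{dowling} by examining two representable matroids determined by the valuation. The remaining results are proved in Section~\ref{conclusion}.

\subsection{}\label{lindstrom}
Let $M$ be a simple matroid of rank $3$ on $E$. Its flats of rank $2$ are called \textbf{lines}. An \textbf{integer valuation} of $M$ is a function $\nu$ from the three-element subsets of $E$ to $\Z\cup\{\infty\}$ that is finite exactly on the bases of $M$ and satisfies the \textbf{three-term relations}: for distinct $e,a,b,c,d\in E$, the minimum of
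\[
  \nu(e,a,b)+\nu(e,c,d),\qquad\nu(e,a,c)+\nu(e,b,d),\qquad\nu(e,a,d)+\nu(e,b,c)
\]
is attained at least twice. For $\alpha\in\Z^E$, the bases $B$ that minimize $\nu(B)+\sum_{e\in B}\alpha(e)$ are the bases of a matroid $M_\alpha$ on $E$ \cite{DW}. We call these the \textbf{initial matroids} of $\nu$.

\begin{thm}[\cite{Ing,BDP}]\label{flock}
If $M$ is algebraic over a field of characteristic $p\geq0$, then there are a field $K$ of characteristic $p$ and an integer valuation of $M$ all of whose initial matroids are representable over $K$.
\end{thm}

For $p>0$, this is the Lindstr\"om valuation of \cite{BDP}, whose initial matroids are represented by the members of the associated Frobenius flock; see also \cite{Car}. For $p=0$, the matroid $M$ is itself representable over a field of characteristic $0$ \cite{Ing}. One then takes $\nu=0$ on all bases, and the initial matroids are direct sums of minors of $M$.

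Two valuations are \textbf{equivalent} if they differ by a function of the form $B\mapsto c+\sum_{e\in B}\alpha(e)$, with $c\in\Z$ and $\alpha\in\Z^E$. Equivalent valuations have the same set of initial matroids.

\begin{lem}\label{line}
Let $\nu$ be an integer valuation of $M$, let $L$ be a line, and let $x,y\in E\setminus L$. Then $\nu(e,e',x)-\nu(e,e',y)$ is the same for all pairs of distinct elements $e,e'\in L$.
\end{lem}
\begin{proof}
We may assume that $x\neq y$, and it suffices to compare two pairs $\{e,e'\}$ and $\{e,e''\}$ that share one element. Since $\nu(e,e',e'')=\infty$, the two finite terms in the three-term relation for $e,e',e'',x,y$ are equal:
\[
  \nu(e,e',x)+\nu(e,e'',y)=\nu(e,e',y)+\nu(e,e'',x).\qedhere
\]
\end{proof}

\subsection{}\label{normalform}
We now take $M=Q(G)$. Given a valuation $\nu$ and distinct elements $e,e'$ of the side $L_i$, write
\[
  \delta_i(e,e')=\nu(e,e',b_{i+2}).
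\]

\begin{lem}\label{normalize}
Every integer valuation of $Q(G)$ is equivalent to one for which $\delta_i(e,e')=0$ whenever $e$ or $e'$ is a joint.
\end{lem}
\begin{proof}
By subtracting a constant and then changing the weights of the elements $g_i$, we may assume that
\begin{equation}\label{firstnormalization}
  \nu(b_1,b_2,b_3)=0\qquad\text{and}\qquad\nu(g_i,b_{i+1},b_{i+2})=0\quad\text{for all $g$ and $i$.}
\end{equation}
Set $w(g_i)=\nu(b_i,g_i,b_{i+2})$. It remains to make $w$ vanish.

Apply Lemma~\ref{line} to $L_i$, comparing a pair $\{e,e'\}\subset L_i$ with $\{b_i,b_{i+1}\}$. This gives
\begin{equation}\label{sides}
  \nu(e,e',g_{i+1})=\delta_i(e,e')+w(g_{i+1})\qquad\text{and}\qquad\nu(e,e',g_{i+2})=\delta_i(e,e').
\end{equation}
In particular, for all $f,g,h\in G$,
\begin{align*}
  \nu(f_1,g_2,b_1)&=w(f_1)+w(g_2),&\nu(f_1,g_2,b_2)&=w(g_2),\\
  \nu(g_2,h_3,b_1)&=0,&\nu(g_2,h_3,b_2)&=w(g_2)+w(h_3).
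\end{align*}
If $fgh=1$, then $\{f_1,g_2,h_3\}$ is a line. Applying Lemma~\ref{line} to it, with $x=b_1$ and $y=b_2$, we obtain
\[
  w(f_1)+w(g_2)+w(h_3)=0.
\]
Fix $f$ and sum this identity over all $g\in G$. The element $h=(fg)^{-1}$ also runs over $G$, so $w(f_1)$ does not depend on $f$. By symmetry, there are integers $w_1,w_2,w_3$ with sum zero such that $w(g_i)=w_i$ for all $g$ and $i$.

Choose integers $a_1,a_2,a_3$ with $a_{i+1}=a_i+w_i$. Add the weight $a_i$ to $b_i$ and to every $g_i$, and subtract the constant $a_1+a_2+a_3$. This preserves \eqref{firstnormalization} and replaces $w(g_i)$ by $w_i+a_i-a_{i+1}=0$.
\end{proof}

Call a valuation \textbf{normalized} if it satisfies the conclusion of Lemma~\ref{normalize}.

\begin{lem}\label{values}
A normalized valuation $\nu$ of $Q(G)$ satisfies:
\begin{enumerate}[\upshape(i)]
\item $\nu(e,e',x)=\delta_i(e,e')$ for all distinct $e,e'\in L_i$ and all $x\notin L_i$,
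\item $\nu(f_1,g_2,h_3)=\delta_3(h_3,h'_3)$ whenever $fgh\neq1$, where $h'=(fg)^{-1}$, and
\item $\nu\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is \eqref{sides} with $w=0$. For (ii), apply Lemma~\ref{line} to the line $\{f_1,g_2,h'_3\}$, with $x=h_3$ and $y=b_1$:
\[
  \nu(f_1,g_2,h_3)-\nu(f_1,g_2,b_1)=\nu(f_1,h'_3,h_3)-\nu(f_1,h'_3,b_1).
\]
By (i), both subtracted terms equal $\delta_1(b_1,f_1)=0$, and $\nu(f_1,h'_3,h_3)=\delta_3(h_3,h'_3)$.

By (i) and (ii), part (iii) reduces to the inequality $\delta_i(g_i,g'_i)\geq0$ for $g\neq g'$. The three quantities in the three-term relation for $b_{i+2},b_i,b_{i+1},g_i,g'_i$ are $\delta_i(g_i,g'_i)$, $0$, and $0$. Their minimum is attained at least twice, so the first is nonnegative.
\end{proof}

\subsection{}\label{obstruction}
One initial matroid will give a multiplicative character of $G$. A second will give a nonzero additive character of any subgroup of prime order in its kernel.

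\begin{proof}[Proof of Theorem~\ref{dowling}]
Let $M=Q(G)$, and let $K$ and $\nu$ be as in Theorem~\ref{flock}. By Lemma~\ref{normalize}, we may assume that $\nu$ is normalized.

We first consider the initial matroid $M_0$. By Lemma~\ref{values}(iii), its bases are the triples on which $\nu$ vanishes. Choose a representation of $M_0$ over $K$ that sends $b_i$ to $\be_i$. The triples $\{g_i,b_{i+1},b_{i+2}\}$ and $\{b_i,g_i,b_{i+2}\}$ are bases of $M_0$, and $\{b_i,b_{i+1},g_i\}$ is not. After rescaling, the vector of $g_i$ is therefore $\be_i-\varphi_i(g)\be_{i+1}$ for some $\varphi_i(g)\in K^\times$.

If $fgh=1$, then $\{f_1,g_2,h_3\}$ is not a basis, so $\varphi_1(f)\varphi_2(g)\varphi_3(h)=1$. By Lemma~\ref{homomorphism}, there is a homomorphism $\varphi\colon G\to K^\times$ with $\varphi_i=\varphi_i(1)\varphi$. If $g$ and $g'$ are distinct elements of $\ker\varphi$, then $g_i$ and $g'_i$ have the same vector, so
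\begin{equation}\label{positive}
  \delta_i(g_i,g'_i)>0\qquad\text{for } i=1,2,3.
\end{equation}
The commutator subgroup of $G$ lies in $\ker\varphi$. By Cauchy's theorem, it suffices to show that if $Z\subset\ker\varphi$ is a subgroup of prime order $\ell$, then $\ell=p$.

Let $m$ be the minimum of $\delta_i(g_i,g'_i)$ over all $i$ and all distinct $g,g'\in Z$. It is positive by \eqref{positive}. Let $X=\{b_1\}\cup\{g_i:g\in Z,\ i=1,2,3\}$, and define
\[
  \alpha(e)=\begin{cases}m,&e=b_1,\\0,&e\in X\setminus\{b_1\},\\m+1,&e\notin X.\end{cases}
\]
Call $\nu(B)+\sum_{e\in B}\alpha(e)$ the \textbf{weight} of a triple $B$. Lemma~\ref{values} gives the following, for $g,g'\in Z$.
\begin{itemize}
\item A triple that contains $b_1$ or an element outside $X$ has weight at least $m$, by part (iii).
\item A triple contained in $X\setminus\{b_1\}$ has weight at least $m$, by parts (i) and (ii).
\item If $i\neq j$, then $\{b_1,g_i,g'_j\}$ has weight exactly $m$. Indeed, $b_1$ shares a side with one of the other two elements, and the third element is not on that side.
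\item If $g\neq g'$, then $\{b_1,g_i,g'_i\}$ has infinite weight for $i\in\{1,3\}$, and weight at least $2m$ for $i=2$.
\end{itemize}
Hence the bases of $M_\alpha$ are the triples of weight $m$.

Choose a representation of $M_\alpha$ over $K$, and consider the quotient of $K^3$ by the vector of $b_1$. By the last two items, the images of the elements $g_i$ with $g\in Z$ are nonzero. For each $i$ they span a one-dimensional subspace, and these three subspaces are distinct. After changing coordinates and rescaling, we may therefore write
\[
  b_1\mapsto(0,0,1),\qquad g_1\mapsto(1,0,\psi_1(g)),\qquad g_2\mapsto(0,1,\psi_2(g)),\qquad g_3\mapsto(-1,-1,\psi_3(g))
\]
for some maps $\psi_i\colon Z\to K$. The determinant of the vectors of $f_1,g_2,h_3$ is $\psi_1(f)+\psi_2(g)+\psi_3(h)$, and it vanishes when $fgh=1$. By Lemma~\ref{homomorphism}, there is a homomorphism $\psi$ from $Z$ to the additive group of $K$ with $\psi_i=\psi_i(1)+\psi$.

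Finally, choose $i$ and distinct $g,g'\in Z$ with $\delta_i(g_i,g'_i)=m$. By Lemma~\ref{values}(i), the triple $\{g_i,g'_i,g_{i+1}\}$ has weight $m$, so it is a basis of $M_\alpha$. Thus $g_i$ and $g'_i$ have different vectors, and $\psi\neq0$. The additive group of $K$ then has an element of order $\ell$, so $\ell=p$.
\end{proof}

\subsection{}\label{conclusion}
We now combine the construction with the obstruction.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\zeta=\cos(\pi/6)+\mathrm i\sin(\pi/6)$, and let
\[
  G=\{\zeta^a,\ \zeta^a\mathrm j:0\leq a<12\}\subset\HH^\times
\]
be the dicyclic group of order $24$. Take $M=Q(G)$, which has $75$ elements, and take $F=F_G$. By Lemma~\ref{representation}, $F$ is the polynomial constructed for $M$ in the proof of Theorem~\ref{quaternionic}. This gives the statement about its support, as well as (i) and (ii).

Since $\mathrm j\zeta^{-1}\mathrm j^{-1}=\zeta$, the commutator $\zeta\mathrm j\zeta^{-1}\mathrm j^{-1}$ equals $\zeta^2$, which has order $6$. The commutator subgroup of $G$ is therefore neither trivial nor a $p$-group for any prime $p$. Part (iii) follows from Theorem~\ref{dowling}.
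\end{proof}

\begin{proof}[Proof of Corollary~\ref{neither}]
We may assume that the field $k$ is algebraically closed, of characteristic $p>0$. Let $G$, $M$, and $F$ be as in the preceding proof, and let $M'$ be the matroid of the projective plane over $\F_p$. It is representable, hence algebraic, over $k$. It is therefore the support of a realizable volume polynomial $F'$, which we write in a separate set of variables.

Taking products of varieties shows that the product of $F'$ with a realizable volume polynomial in the variables of $F$ is realizable. Passing to the limit, $FF'$ is a volume polynomial over $k$. Its support is $M\oplus M'$, which is not algebraic over any field because its restriction $M$ is not.

Suppose that $M\oplus M'$ is representable over a division ring $\mathbb D$. Four points in general position in the projective plane over $\mathbb D$ generate the plane over the prime field of $\mathbb D$. The representation of $M'$ thus forces $\mathbb D$ to have characteristic $p$.

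In the representation of $M$, we may take $b_i\mapsto\be_i$ and $g_i\mapsto\be_i-\varphi_i(g)\be_{i+1}$, where each $\varphi_i\colon G\to\mathbb D^\times$ is injective. The computation in \eqref{triple} shows that $\varphi_1(f)\varphi_2(g)\varphi_3(h)=1$ whenever $fgh=1$. By rescaling $\be_2$ and $\be_3$, we may assume that $\varphi_1(1)=\varphi_2(1)=1$, and then $\varphi_3(1)=1$ as well. By Lemma~\ref{homomorphism}, $G$ embeds in $\mathbb D^\times$. Its $\F_p$-span is a finite subring of a division ring, so it is commutative by Wedderburn's theorem. This is a contradiction, since $G$ is not abelian.
\end{proof}

\begin{rmk}[Covolume polynomials]
A homogeneous polynomial $\sum_\ba c_\ba y^\ba$ is a \textbf{(realizable) covolume polynomial} if $\sum_\ba c_\ba x^{\mathbf n-\ba}/(\mathbf n-\ba)!$ is a (realizable) volume polynomial. Here $\mathbf n$ is an integer vector that dominates the support, and its choice does not matter \cite{GHM}. Huh also asks for the supports of covolume polynomials \cite[Question 5.2]{Huh}. Taking $\mathbf n=(1,\ldots,1)$ in Theorem~\ref{main}, we see that the dual of $M$ is the support of a covolume polynomial in every positive characteristic, and of a realizable covolume polynomial in no characteristic.
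\end{rmk}

\section{Problems}\label{sec:problems}

\subsection{}
Algebraic polymatroids in characteristic $0$ are representable over $\C$. An elliptic curve in characteristic $0$ has a commutative endomorphism ring, so the method of Section~\ref{sec:volume} gives no non-algebraic support there.
\begin{problem}
Is the support of every volume polynomial over $\C$ representable over $\C$? In particular, is the cubic of Example~\ref{q8} a volume polynomial over $\C$?
\end{problem}

\subsection{}
The nef classes in Theorem~\ref{main} cannot all be rational. Indeed, a nef divisor on an abelian variety is numerically equivalent to a semiample one.
\begin{problem}
Let $D_1,\ldots,D_N$ be nef Cartier divisors on a $d$-dimensional projective variety. Must the support of $\int(\sum_i x_iD_i)^d$, if nonempty, be algebraic?
\end{problem}

\subsection{}
Theorem~\ref{quaternionic} shows that every finite subgroup of $\HH^\times$ gives a Dowling geometry that is a support in positive characteristic.
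\begin{problem}
For a given field $k$, determine the finite groups $G$ for which $Q(G)$ is the support of a volume polynomial over $k$.
\end{problem}

\end{document}
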